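\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Zeta functions of thin wires:\\ quantum graphs from Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we derive the Laplace operator on a metric graph, with its zeta function and vacuum energy, from Maxwell's equations in three dimensions. The graph is thickened into a network of bare, perfectly conducting wires of radius $\eps$. We first prove that as $\eps\to0$ the spectrum of a cavity containing the wires converges to the union of the spectra of the empty cavity and of the graph. For straight wires we then show that the electromagnetic vacuum energy consists of a term proportional to the length of wire, a term depending only on the junctions, the vacuum energies of the cavity and of the graph, and an error that tends to zero. Casimir forces converge as well. With the corresponding results for a scalar field inside the thickened graph, this answers a question of Harrison and Kirsten. Finally we prove that in free space the scattering resonances of the network converge to the spectrum of the graph, and we compute their widths.
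\end{abstract}

\section{Introduction}

Spectral zeta functions of quantum graphs are by now well understood. A quantum graph is a network of intervals, the bonds, carrying a self-adjoint differential operator; see \cite{BG} for a recent survey. If $0<k_1\le k_2\le\dots$ are the square roots of the positive eigenvalues of the Laplace operator on a graph $G$, the zeta function and vacuum energy are
\begin{equation}
\zeta_G(s)=\sum_j k_j^{-2s},\qquad E_c(G)=\tfrac12\zeta_G(-\tfrac12).
\end{equation}
Harrison and Kirsten \cite{HK} wrote $\zeta_G$ as a contour integral of a secular function and deduced formulae for the spectral determinant and the Casimir force; for later developments see \cite{HKT,JKS}. The vacuum energy had been studied earlier by Fulling, Kaplan and Wilson \cite{FKW}, who found a repulsive force on star graphs, and by Berkolaiko, Harrison and Wilson \cite{BHW}.

These results concern a one-dimensional model. Harrison and Kirsten caution that its vacuum energy cannot be assumed to describe a physical system, and they leave open how it is related to the vacuum energy of a thickened graph \cite[Section 7]{HK}. The difficulty is that the latter is a divergent sum, dominated by exactly those transverse modes which a graph approximation discards.

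We answer this question for a scalar field inside the thickened graph and for the electromagnetic field outside it. The second case is our main concern, and it differs from the usual graph limits because nothing confines the field. Indeed a thin tube becomes invisible to a scalar wave as its radius $\eps$ shrinks \cite{RT}. Nevertheless Kirchhoff \cite{Ki} and Pocklington \cite{Po} argued that the current on a thin conductor obeys the one-dimensional wave equation, and this approximation underlies the theory of wire antennas. We prove that it gives the correct limit of the spectrum, of the scattering resonances and of the vacuum energy of a network with junctions.

Let $G\subset\R^3$ be a graph of total length $\cL$ with Neumann (Kirchhoff) matching conditions, and let $K=K_\eps$ be a perfect conductor obtained by thickening it. Precise definitions are in Section \ref{sec:model}. We place $K$ in a perfectly conducting cavity $\cO$ and write $0<\omega_1(\eps)\le\omega_2(\eps)\le\dots$ for the frequencies of Maxwell's equations in $\cO\setminus K$. Their zeta function and vacuum energy are $\zeta_\eps$ and $E_c(\eps)$. Our results are the following.

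\begin{theorem}\label{thm:spec}
Let $\omega_1(0)\le\omega_2(0)\le\dots$ list the frequencies of the empty cavity together with the numbers $k_j$, with multiplicities. Then $\omega_j(\eps)\to\omega_j(0)$ for every $j$ as $\eps\to0$. Moreover $\omega_j(\eps)\ge cj^{1/3}$ with $c>0$ independent of $j$ and of small $\eps$.
\end{theorem}

\begin{theorem}\label{thm:zeta}
Suppose the bonds are straight. There are functions $\zeta_{\rm w}$ and $\zeta_{\rm J}$, meromorphic in $\re s<0$ with at most simple poles, such that
\begin{equation}\label{eq:zeta}
\zeta_\eps(s)=\eps^{2s-1}\cL\,\zeta_{\rm w}(s)+\eps^{2s}\zeta_{\rm J}(s)+\zeta_\cO(s)+\zeta_G(s)+o(1).
\end{equation}
The function $\zeta_{\rm w}$ is universal and $\zeta_{\rm J}$ depends only on the shapes of the junctions. The error is holomorphic in $\re s<0$ and tends to zero locally uniformly. In particular
\begin{equation}\label{eq:energy}
E_c(\eps)=\frac{\cL}{\eps^2}(c_1+c_2\log\eps)+\frac1\eps(c_3+c_4\log\eps)+E_c(\cO)+E_c(G)+o(1),
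\end{equation}
where $c_1,c_2$ are universal and $c_3,c_4$ depend only on the junctions.

The same expansions, with other $\zeta_{\rm w}$ and $\zeta_{\rm J}$, hold for the scalar Laplace operator inside $K$. For Neumann boundary conditions the cavity term is omitted. For Dirichlet conditions both the cavity term and the graph term are omitted.
\end{theorem}

\begin{theorem}\label{thm:force}
Let $G_t\subset\cO$ be a smooth family of graphs with straight bonds of fixed directions and with fixed junction shapes. Then the $t$-derivative of the error in \eqref{eq:energy} also tends to zero. In particular, if the total length is constant,
\[
\lim_{\eps\to0}\frac{\ud}{\ud t}E_c(\eps)=\frac{\ud}{\ud t}E_c(G_t).
\]
\end{theorem}

\begin{theorem}\label{thm:res}
The nonzero scattering resonances of $K$ in free space are the nonzero roots of an entire function $\mathcal F_\eps$, a regularized Fredholm determinant, and
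\begin{equation}\label{eq:det}
\mathcal F_\eps(k)\to\prod_j\Big(1-\frac{k^2}{k_j^2}\Big)\ue^{k^2/k_j^2}
\end{equation}
locally uniformly in $\mathbb C$. Hence the resonances, counted as zeros of $\mathcal F_\eps$, converge to the points $\pm k_j$ or leave every bounded set. If $k_j^2$ is simple, with normalized eigenfunction $f$, the resonance $k$ that tends to $k_j$ satisfies
\begin{equation}\label{eq:width}
\im k=-\frac{1}{16\pi\log(1/\eps)}\Big(\int_{S^2}|n\times\hat J(n)|^2\,\ud n+o(1)\Big),
\end{equation}
where $\hat J(n)=\sum_b\int_0^{L_b}f_b'(x)\gamma_b'(x)\ue^{-\ui k_jn\cdot\gamma_b(x)}\,\ud x$ and $\gamma_b$ parametrizes the bond $b$.
\end{theorem}

Theorems \ref{thm:spec} and \ref{thm:res} allow curved bonds. In all four theorems the matching conditions of the limit do not depend on the shapes of the junctions or on the angles between the bonds.

For the Laplace operator inside a thin network, convergence of eigenvalues is due to Kuchment and Zeng \cite{KZ}, Rubinstein and Schatzman \cite{RS}, Exner and Post \cite{EP} and Grieser \cite{Gr}. Determinants on manifolds with long cylinders have been analyzed by analytic surgery \cite{HMM,MM}, and the scalar part of Theorem \ref{thm:zeta} is close in spirit to that work. Coaxial cables, in which the field is confined, are used to simulate quantum graphs \cite{Hul}, and vacuum forces along transmission lines are discussed in \cite{SMK}. Casimir forces between disjoint bodies are treated rigorously, for a scalar field, in \cite{FS}.

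For bare wires, Abraham \cite{Ab} computed the oscillations of a slender spheroid by separation of variables, and junction conditions were derived formally by Wu and King \cite{WK}. Claeys \cite{Cl} justified Pocklington's equation in a scalar model of a single straight wire. Ann\'e and Colbois \cite{AC} showed that removing small balls from a manifold can create additional eigenvalues for differential forms. We know of no earlier proof of Theorem \ref{thm:spec} or \ref{thm:res} for a network, nor of an earlier derivation of the graph vacuum energy from that of a three-dimensional conductor.

The plan of the article is as follows. Section \ref{sec:model} defines the model. Section \ref{sec:static} contains the electrostatic estimates on which the rest depends. We apply them in Section \ref{sec:cavity} to the spectrum of a cavity. Section \ref{sec:zeta} treats the zeta function and Section \ref{sec:force} the Casimir force. In Section \ref{sec:res} we construct a secular equation for the resonances. Section \ref{sec:piston} works out the force on a sliding contact, a wire analogue of a piston.

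\section{Thin wire model}\label{sec:model}

Let $G\subset\R^3$ be a finite graph without isolated vertices. It need not be connected. Each bond is a smooth embedded arc $\gamma_b:[0,L_b]\to\R^3$, parametrized by arc length and straight near its ends. Bonds meet only at vertices and leave each vertex in different directions. The Laplace operator on $G$ is defined by the form $\|f'\|_G^2$ on the space $H^1(G)$ of continuous functions that are $H^1$ on each bond. Here $\|\cdot\|_G$ is the norm of $L^2(G)$.

For each vertex $v$ we fix a \emph{junction}. This is the closure of a connected open set with smooth boundary which, outside a ball, consists of disjoint solid cylinders of radius one about the rays in the directions of the bonds at $v$. Cutting off the cylinders at a large fixed distance leaves a compact \emph{core}. The wire $K$ coincides near $v$ with the junction scaled by $\eps$ and translated to $v$. Elsewhere it is the solid tube of radius $\eps$ about the bonds. Throughout $\eps$ is small, constants $c,C$ are independent of $\eps$, and
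\[
\kappa=\frac{2\pi}{\log(1/\eps)}.
\]

The cavity $\cO\supset G$ is a bounded domain with smooth connected boundary, and $\|\cdot\|$ is the norm of $L^2(\cO)$. As usual $H_0(\curl;\cO)$ consists of the fields $u$ with $u,\curl u\in L^2$ whose tangential component vanishes on the boundary. The electric fields in $\cO\setminus K$, extended by zero, form the space
\[
V=\{u\in H_0(\curl;\cO):u=0\text{ on }K\}.
\]
As $\partial\cO$ is connected, the kernel of $\curl$ in $V$ is
\[
N=\{\nabla\Psi:\Psi\in H_0^1(\cO),\ \Psi\text{ locally constant on }K\}.
\]
The numbers $\omega_j(\eps)^2$ are the min-max values of $\|\curl u\|^2/\operatorname{dist}(u,N)^2$ on $V/N$.

By the Hodge decomposition, $\zeta_\eps(s)=\sum_j\omega_j(\eps)^{-2s}$ is the zeta function of the Laplace operator on one-forms with relative boundary conditions minus that of the scalar Dirichlet Laplace operator. It is therefore meromorphic with simple poles \cite{Gi}. The operator on one-forms has one zero mode for each component of $G$, as does the Laplace operator on $G$. The vacuum energy $E_c(\eps)$ is half the constant term of the Laurent series of $\zeta_\eps$ at $s=-1/2$. We define $\zeta_\cO$ and $E_c(\cO)$ in the same way for the empty cavity.

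\section{Electrostatic energy of a thin wire}\label{sec:static}

In this section $\cO$ may also be $\R^3$, in which case $H_0^1(\cO)$ means the homogeneous space $\dot H^1(\R^3)$. For $\phi\in H^1(K)$ put
\[
\|\phi\|_0^2=\frac1{\pi\eps^2}\int_K|\phi|^2,\qquad
\|\phi\|_*=\min\{\|\nabla\Phi\|:\Phi\in H_0^1(\cO),\ \Phi=\phi\text{ on }K\}.
\]
Both are Hilbert norms, and we apply them componentwise to vector fields. We shall see that $\|\phi\|_*^2\approx\kappa\|\phi\|_0^2$ for slowly varying $\phi$, so $\kappa$ is the capacitance per unit length. The same factor occurs in the electric and in the magnetic energy, which is why the frequencies have a finite limit.

\subsection{Standard properties of thin domains.}

Cut the tubes into pieces of length between $\eps$ and $2\eps$. We call these pieces and the scaled cores \emph{cells}. There are $O(1/\eps)$ cells, and after magnification by $1/\eps$ each is uniformly bi-Lipschitz equivalent to one of finitely many fixed connected Lipschitz domains. For $f\in L^2(G)$ we write $\phi_\eps\to f$ if $\|\phi_\eps-F\|_0\to\|f-F\|_G$ for all $F\in C^\infty(\R^3)$. We need three familiar facts.

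\begin{enumerate}
\item[(P1)] On a single cell, $\int|\phi|^2\le C\eps^2m^{-2/3}\int|\nabla\phi|^2$ for $\phi$ in a subspace of codimension $m\ge1$. On a connected union of $n$ cells, $\int|\phi|^2\le C(n\eps)^2\int|\nabla\phi|^2$ if $\phi$ has mean zero.
\item[(P2)] $\|\phi\|_*^2\le C(\|\phi\|_0^2+\eps^2\|\nabla\phi\|_0^2)$.
\item[(P3)] If $\|\phi_\eps\|_0+\|\nabla\phi_\eps\|_0$ is bounded, then along a subsequence $\phi_\eps\to f\in H^1(G)$ and $\|f'\|_G\le\liminf\|\nabla\phi_\eps\|_0$.
\end{enumerate}

Property (P1) is Weyl's bound on one cell, and Poincar\'e's inequality chained over neighboring cells. Property (P2) follows by reflecting across $\partial K$ and cutting off at distance $c\eps$. Property (P3) underlies the graph limits of \cite{KZ,RS,EP}. The means of $\phi_\eps$ over cross-sections are bounded in $H^1$ on each bond and approximate $\phi_\eps$ to order $\eps$. Their end values at a junction differ by $O(\sqrt\eps)$, by the Poincar\'e and trace inequalities on the core.

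Let $\cC$ be the space of $F\in C^\infty(\R^3)$ that are constant near each vertex and, near the bonds, constant on normal discs. Their restrictions $f$ to $G$ are dense in $H^1(G)$, and $\nabla F=f_b'\gamma_b'$ on the bond $b$.

We use the min-max principle in the following standard form. Let $q_\eps/n_\eps$ and $q/n$ be Rayleigh quotients with discrete spectrum. Suppose there is a notion of convergence $u_\eps\to u$, respecting linear combinations, with two properties.
\begin{enumerate}
\item[(L)] Every sequence with $q_\eps(u_\eps)+n_\eps(u_\eps)$ bounded has a convergent subsequence, along which $n_\eps(u_\eps)\to n(u)$ and $q(u)\le\liminf q_\eps(u_\eps)$.
\item[(U)] There are linear maps $u\mapsto u_\eps$ on a form core of $q$ such that $n_\eps(u_\eps)\to n(u)$ and $\limsup q_\eps(u_\eps)\le q(u)$.
\end{enumerate}
Then each eigenvalue converges, and normalized eigenvectors converge along subsequences to eigenvectors. Indeed (U) supplies trial spaces, while by (L) and polarization the first $j$ eigenvectors have orthonormal limits.

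\subsection{Capacity estimates.}

Let $r$ be the distance to $G$, and fix $C_0$ so that $r<C_0\eps$ on $K$. For $h>C_0\eps$ let $\chi_h$ equal $1$ for $r\le C_0\eps$, equal $\log(h/r)/\log(h/C_0\eps)$ for $C_0\eps\le r\le h$, and vanish for $r\ge h$. We abbreviate $\chi=\chi_\kappa$.

\begin{lemma}\label{lem:cap}
For $\phi\in H^1(K)$ and for fixed $F\in C^\infty(\R^3)$,
\begin{align}
\kappa\|\phi\|_0^2&\le(1+C\kappa)\|\phi\|_*^2,\label{eq:lower}\\
\|\phi\|_*^2&\le C\kappa\|\phi\|_0^2+C\eps\|\nabla\phi\|_0^2,\label{eq:upper}\\
\|\nabla(\chi F)\|^2&=\kappa\big(\|F\|_G^2+o(1)\big),\qquad\|\chi\|=O(\kappa^2).\label{eq:cutoff}
\end{align}
Consequently, if $\phi_\eps\to f$ and $\|\nabla\phi_\eps\|_0$ is bounded, then
\begin{equation}\label{eq:limit}
\kappa^{-1}\|\phi_\eps\|_*^2\to\|f\|_G^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi\in\dot H^1(\R^3)$ extend $\phi$. By Hardy's inequality the cores contribute at most $C\|\nabla\Phi\|^2$ to $\|\phi\|_0^2$. Let $\mu$ be Lebesgue measure on the tubes divided by $\pi\eps^2$. By duality, the best constant in $\int|\Phi|^2\ud\mu\le M\|\nabla\Phi\|^2$ is the norm on $L^2(\mu)$ of the operator with kernel $1/4\pi|x-y|$. We split it into blocks according to the bonds.

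Let $x,y$ lie in the same tube, over points at distance $l$ along the bond. The region $l\le C\eps$ contributes $O(1)$ to $\int\ud\mu(y)/|x-y|$. Elsewhere $|x-y|^{-1}\le l^{-1}+C\eps l^{-2}+C$. By the Schur test each diagonal block has norm at most $\frac1{2\pi}\log(1/\eps)+C$. For different tubes the kernel is bounded, except near a common vertex. There it is at most $C/(l+l')$, where $l,l'$ are the distances from the vertex, so these blocks are bounded by Hilbert's inequality. Thus $M\le\kappa^{-1}+C$, which proves \eqref{eq:lower}.

For \eqref{eq:upper} take $h=\sqrt\eps$. Choose a partition of unity $\theta_i$ on $\{r\le h\}$ with $|\nabla\theta_i|\le C/h$, supported in balls of radius $3h$ centered on $G$ and having bounded overlap. The part of $K$ in the $i$th ball lies in a connected union $K_i$ of cells, whose number is comparable to $h/\eps$, and the $K_i$ have bounded overlap. Let $m_i$ be the mean of $\phi$ on $K_i$ and set $\Theta=\sum m_i\theta_i$. Then $h\sum|m_i|^2\le C\|\phi\|_0^2$, so $\|\nabla\Theta\|_0\le Ch^{-1}\|\phi\|_0$. By (P1), $\|\phi-\Theta\|_0\le Ch\|\nabla\phi\|_0$. Now (P2) gives
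\[
\|\phi-\Theta\|_*^2\le C\eps\big(\|\phi\|_0^2+\|\nabla\phi\|_0^2\big).
\]
On each ball $\int(|\nabla\chi_h|^2+h^{-2}\chi_h^2)\le Ch\kappa$. Hence $\|\Theta\|_*^2\le\|\nabla(\chi_h\Theta)\|^2\le C\kappa\|\phi\|_0^2$, and \eqref{eq:upper} follows.

The integral of $|F|^2$ over the level set $\{r=l\}$ is $2\pi l(\|F\|_G^2+O(l))$. The coarea formula then gives $\|F\nabla\chi\|^2=\kappa(\|F\|_G^2+o(1))$ and $\|\chi\|^2=O(\kappa^4)$, which is \eqref{eq:cutoff}.

Finally, \eqref{eq:lower} and \eqref{eq:cutoff} prove \eqref{eq:limit} when $\phi_\eps=F$. In general \eqref{eq:upper} gives $\limsup\kappa^{-1}\|\phi_\eps-F\|_*^2\le C\|f-F\|_G^2$, and we let $F$ approach $f$.
\end{proof}

\subsection{The quasi-static problem.}

Let $\nu_1(\eps)\le\nu_2(\eps)\le\dots$ be the positive min-max values of $\|\nabla\phi\|_*^2/\|\phi\|_*^2$ on $H^2(K)$. The zero modes are the locally constant functions.

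\begin{lemma}\label{lem:qs}
For each $j\ge1$ there is a subspace of $H^2(K)$ of codimension at most $Cj$ on which
\begin{equation}\label{eq:codim}
\|\phi\|_*^2\le Cj^{-2/3}\|\nabla\phi\|_*^2.
\end{equation}
Moreover $\nu_j(\eps)\to k_j^2$ and $\nu_j(\eps)\ge cj^{2/3}$. If $\phi_\eps$ is a corresponding eigenfunction with $\|\phi_\eps\|_*=1$, then $\sqrt\kappa\,\phi_\eps$ converges along subsequences to a normalized eigenfunction on $G$ with eigenvalue $k_j^2$.
\end{lemma}

\begin{proof}
Suppose $j\le1/\eps$. Divide $K$ into at most $Cj$ connected unions of at most $1/j\eps$ cells, and require $\phi$ to have mean zero on each. Then $\|\phi\|_0\le Cj^{-1}\|\nabla\phi\|_0$. We apply \eqref{eq:upper} to $\phi$ and \eqref{eq:lower} to $\nabla\phi$ and obtain
\[
\|\phi\|_*^2\le C(j^{-2}+\eps/\kappa)\|\nabla\phi\|_*^2.
\]
This proves \eqref{eq:codim}, since $\eps/\kappa\le C\eps^{2/3}\le Cj^{-2/3}$.

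Suppose $j>1/\eps$. On every cell impose the conditions of (P1), with $m=\lceil j\eps\rceil$, on $\phi$ and on each component of $\nabla\phi$. By (P2),
\[
\|\phi\|_*^2\le C\int_K|\nabla\phi|^2\le C\eps^2m^{-2/3}\int_K|\nabla^2\phi|^2\le Cj^{-2/3}\|\nabla\phi\|_*^2.
\]

For the convergence we use the forms $q_\eps=\kappa^{-1}\|\nabla\phi\|_*^2$ and $n_\eps=\kappa^{-1}\|\phi\|_*^2$. Property (L) follows from \eqref{eq:lower}, (P3) and \eqref{eq:limit}. Property (U) follows from \eqref{eq:limit} applied to $F\in\cC$ and to $\nabla F$. The lower bound on $\nu_j$ comes from \eqref{eq:codim} for large $j$ and from the convergence for the remaining $j$.
\end{proof}

\section{The spectrum of a wire network in a cavity}\label{sec:cavity}

\subsection{Reduction to potentials.}

Let $X=\{a\in H_0(\curl;\cO):\dv a=0\}$. On $X$ the norms $\|\curl a\|$ and $\|a\|_{H^1}$ are equivalent, and the min-max values of $\|\curl a\|^2/\|a\|^2$ are the squared frequencies of the empty cavity.

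Every $u\in V$ has an orthogonal decomposition $u=a+\nabla\Phi$ with $a\in X$ and $\Phi\in H_0^1(\cO)$. Put $\phi=\Phi|_K$. The pairs that arise form the space
\[
W=\{(a,\phi)\in X\times H^2(K):a+\nabla\phi=0\text{ on }K\}.
\]
We have $\curl u=\curl a$, and $\operatorname{dist}(u,N)^2=\|a\|^2+\min\|\phi-\phi_0\|_*^2$, where the minimum is over locally constant $\phi_0$. Hence the min-max values on $W$ of
\begin{equation}\label{eq:rayleigh}
\frac{\|\curl a\|^2}{\|a\|^2+\|\phi\|_*^2}
\end{equation}
consist of one zero for each component of $G$, followed by the $\omega_j(\eps)^2$. We compare \eqref{eq:rayleigh} with
\[
\frac{\|\curl a\|^2+\|f'\|_G^2}{\|a\|^2+\|f\|_G^2},\qquad(a,f)\in X\times H^1(G).
\]

\subsection{Convergence of the frequencies.}

\begin{proof}[Proof of Theorem \ref{thm:spec}.]
Say that $(a_\eps,\phi_\eps)\to(a,f)$ if $a_\eps\to a$ in $L^2$ and $\sqrt\kappa\,\phi_\eps\to f$. Fix $\theta\in C_c^\infty(\cO)$ with $0\le\theta\le1$ and $\theta=1$ near $G$.

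We first check (L). Suppose the numerator and denominator of \eqref{eq:rayleigh} are bounded. Along a subsequence $a_\eps\to a$ weakly in $H^1$ and strongly in $L^2$. On $W$ we have
\begin{equation}\label{eq:grad}
\|\nabla\phi\|_*\le\|\nabla(\theta a)\|\le C\|\curl a\|.
\end{equation}
By \eqref{eq:lower} we may therefore apply (P3) to $\sqrt\kappa\,\phi_\eps$. Along a further subsequence $\sqrt\kappa\,\phi_\eps\to f$, with $\|\phi_\eps\|_*\to\|f\|_G$ by \eqref{eq:limit}, and
\[
\|f'\|_G^2\le\liminf\kappa\|a_\eps\|_0^2=\liminf\kappa\|a_\eps-a\|_0^2.
\]
The equality holds because $\kappa\|a\|_0^2\to0$. This is clear for smooth $a$ and extends to $a\in H^1$ by \eqref{eq:lower}. The field $w=\theta(a_\eps-a)$ has compact support, so
\[
\|\nabla w\|^2=\|\curl w\|^2+\|\dv w\|^2\le\|\curl(a_\eps-a)\|^2+o(1)=\|\curl a_\eps\|^2-\|\curl a\|^2+o(1).
\]
Applying \eqref{eq:lower} to $w$ we find $\|\curl a\|^2+\|f'\|_G^2\le\liminf\|\curl a_\eps\|^2$. This is (L).

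For (U) let $a$ be a finite sum of modes of the empty cavity, and let $F\in\cC$ restrict to $f$. Put
\[
w=(1-\chi)a-\kappa^{-1/2}\chi\nabla F.
\]
By \eqref{eq:cutoff}, $\chi a\to0$ in $H^1$. Also $\kappa^{-1/2}\chi\nabla F$ tends to zero strongly in $L^2$ and weakly in $H^1$, and its Dirichlet integral tends to $\|f'\|_G^2$. Hence $w\to a$ in $L^2$ and
\[
\limsup\|\curl w\|^2\le\|\curl a\|^2+\|f'\|_G^2.
\]
Decompose $w=a_\eps+\nabla\Psi$ with $a_\eps\in X$ and $\Psi\in H_0^1(\cO)$. Then $a_\eps\to a$ in $L^2$ and $\|\nabla\Psi\|\to0$. Let $\phi_\eps$ be the restriction of $\Psi+\kappa^{-1/2}F$ to $K$. As $\chi=1$ on $K$, the pair $(a_\eps,\phi_\eps)$ lies in $W$, and $\|\phi_\eps\|_*\to\|f\|_G$ by \eqref{eq:limit}. This is (U), so the frequencies converge.

Finally, require $a$ to be orthogonal to the first $j$ modes of the empty cavity and $\phi$ to lie in the subspace of Lemma \ref{lem:qs}. By Weyl's law for $\cO$, \eqref{eq:codim} and \eqref{eq:grad}, the quotient \eqref{eq:rayleigh} is at least $cj^{2/3}$ on this subspace of codimension $O(j)$. Together with the convergence this gives $\omega_j(\eps)\ge cj^{1/3}$.
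\end{proof}

We record the scalar analogue. For the Neumann Laplace operator inside $K$, (P3) and the class $\cC$ give (L) and (U) for $\|\nabla\phi\|_0^2/\|\phi\|_0^2$. The square roots of its positive eigenvalues therefore tend to the $k_j$, as is known \cite{KZ,RS,EP}. They are at least $cj^{1/3}$, by (P1) and the two subdivisions used in Lemma \ref{lem:qs}. For Dirichlet conditions the same lower bound holds, and in addition every eigenvalue is at least $c\eps^{-2}$, since each cell meets $\partial K$ in a fixed proportion of its boundary.

\section{The zeta function of a wire network}\label{sec:zeta}

The bonds are now straight. Convergence of the frequencies controls $\zeta_\eps$ directly only for large $\re s$. To reach the left half-plane we split $\zeta_\eps$ into a rapidly convergent sum and a local term, using finite propagation speed in the manner of \cite{CGT}. The local term need not be computed, because scaling determines its form.

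\subsection{Separating the local term.}

Fix an even $\vartheta\in C_c^\infty(-\ell,\ell)$ equal to one near zero, and let $c(s)=\frac2\pi\Gamma(1-2s)\sin\pi s$. For $k>0$ and $0<\re s<1/2$ we have $k^{-2s}=h_s(k)+g_s(k)$, where
\begin{align*}
h_s(k)&=c(s)\int_0^\infty\tau^{2s-1}\vartheta(\tau)\cos k\tau\,\ud\tau,\\
g_s(k)&=c(s)\int_0^\infty\tau^{2s-1}\big(1-\vartheta(\tau)\big)\cos k\tau\,\ud\tau.
\end{align*}
Integration by parts shows that $g_s(k)/c(s)$ extends to an entire function of $s$. It and its $k$-derivatives decay faster than any power as $k\to\infty$, locally uniformly in $s$. Note that $c(s)$ is holomorphic for $\re s<1/2$.

Let $P$ be any of the Laplace operators above, on functions, on one-forms or on the graph, and let $p_j^2$ be its positive eigenvalues. For large $\re s$, away from the poles of $c$,
\begin{equation}\label{eq:split}
\zeta_P(s)=\Tr h_s(\sqrt P)-h_s(0)\dim\ker P+\sum_jg_s(p_j).
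\end{equation}
The operator $h_s(\sqrt P)$ has a continuous kernel and is a superposition of $\cos\tau\sqrt P$ with $|\tau|<\ell$. The wave equation with our boundary conditions has unit propagation speed. So the kernel on the diagonal at $x$ depends only on the geometry within distance $\ell$ of $x$.

Dilate $G$ and $\cO$ by a factor $\sigma$, keeping the radius $\eps$ and the junctions fixed. Call the resulting electromagnetic zeta function $\zeta_{\sigma,\eps}$, and set
\[
Z(\sigma,\eps)=\zeta_{\sigma,\eps}(s)-\zeta_{\sigma\cO}(s)-\zeta_{\sigma G}(s).
\]
Let $1\le\sigma\le4$ and apply \eqref{eq:split} to each term. The zero modes cancel. For small $\ell$ and $\eps$ the diagonal kernels with and without the wire agree outside the $2\ell$-neighborhood of $\sigma G$, and inside it they are unaffected by the cavity wall.

Divide this neighborhood into parts about the vertices, each containing a small fixed length $\delta\gg\ell$ of the adjacent bonds, and disjoint cylinders about the remainder of the bonds. The integral over a vertex part depends only on the junction. On a cylinder the integrand is invariant under translation along the axis, so the integral is proportional to the length. The same applies to the kernel on $\sigma G$. We conclude that
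\begin{equation}\label{eq:affine}
Z(\sigma,\eps)=\sigma\cL\,\alpha_\eps+\beta_\eps+\eta(\sigma,\eps).
\end{equation}
Here $\alpha_\eps$ depends only on $s,\eps,\vartheta$, while $\beta_\eps$ also depends on the junctions, and
\begin{equation}\label{eq:eta}
\eta(\sigma,\eps)=\sum_j\Big[g_s\big(\omega_j(\eps/\sigma)/\sigma\big)-g_s\big(\omega_j(0)/\sigma\big)\Big].
\end{equation}
Solving \eqref{eq:affine} at $\sigma=1,2$ continues $\alpha_\eps$ and $\beta_\eps$ meromorphically, with at most simple poles in $\re s<0$, and \eqref{eq:affine} persists. In that half-plane $\eta$ is holomorphic. By Theorem \ref{thm:spec} and dominated convergence it tends to zero, uniformly in $\sigma\in[1,4]$ and locally uniformly in $s$.

\subsection{Zeta function calculation.}

\begin{proof}[Proof of Theorem \ref{thm:zeta}.]
Dilating all lengths by $R$ multiplies a zeta function by $R^{2s}$. For large $R$ and $R\le\sigma\le4R$, equation \eqref{eq:affine} therefore gives
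\begin{equation}\label{eq:dyadic}
Z(\sigma,1)=R^{2s}Z(\sigma/R,1/R)=\sigma\cL\,\alpha^{(R)}+\beta^{(R)}+o(R^{2\re s}),
\end{equation}
where $\alpha^{(R)}=R^{2s-1}\alpha_{1/R}$ and $\beta^{(R)}=R^{2s}\beta_{1/R}$. Here and below the errors are holomorphic in $\re s<0$ and locally uniform in $s$. Comparing \eqref{eq:dyadic} for $R$ and $2R$ at $\sigma=2R$ and $\sigma=4R$ we find
\[
\alpha^{(2R)}-\alpha^{(R)}=o(R^{2\re s-1}),\qquad\beta^{(2R)}-\beta^{(R)}=o(R^{2\re s}).
\]
Since $\re s<0$, these differences are summable over $R=2^n$. Let $\zeta_{\rm w}$ and $\zeta_{\rm J}$ be the limits of $\alpha^{(2^n)}$ and $\beta^{(2^n)}$. The tails of the two series obey the same bounds as their first terms, so
\[
Z(\sigma,1)=\sigma\cL\,\zeta_{\rm w}+\zeta_{\rm J}+o(\sigma^{2\re s})\qquad\text{as }\sigma\to\infty.
\]
As $Z(1,\eps)=\eps^{2s}Z(1/\eps,1)$, this is \eqref{eq:zeta}.

The expansion determines $\zeta_{\rm w}$ and $\zeta_{\rm J}$ uniquely, so they do not depend on $\vartheta$. Any two configurations can be treated with the same $\vartheta$, which shows that $\zeta_{\rm w}$ is universal and that $\zeta_{\rm J}$ depends only on the junctions. Taking constant terms at $s=-1/2$ gives \eqref{eq:energy}.

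For the scalar operators inside $K$ we omit the cavity, and for Dirichlet conditions also the graph, from the definition of $Z$. The remarks at the end of Section \ref{sec:cavity} replace Theorem \ref{thm:spec}, and the rest of the argument is unchanged.
\end{proof}

\section{Casimir force on a wire network}\label{sec:force}

To differentiate \eqref{eq:energy} we bound the second derivative of the error. We use the observation, due to Dodziuk \cite{Do}, that the frequencies depend on the metric only through the $L^2$ norms on forms.

\begin{proof}[Proof of Theorem \ref{thm:force}.]
We work near $t=0$. By \eqref{eq:affine}, the error in \eqref{eq:zeta} is
\[
\cL\,(\alpha_\eps-\eps^{2s-1}\zeta_{\rm w})+(\beta_\eps-\eps^{2s}\zeta_{\rm J})+\eta(1,\eps).
\]
The two brackets are independent of $t$. They are holomorphic and tend to zero, as we see by applying Theorem \ref{thm:zeta} to a configuration and to its dilate by $2$. It remains to show that $\ud\eta/\ud t\to0$ at $s=-1/2$. Put $\Sigma_\eps(t)=\sum_jg_{-1/2}(\omega_j(\eps))$, so that $\eta=\Sigma_\eps-\Sigma_0\to0$ for each $t$. By the Arzel\`a--Ascoli theorem it suffices to bound $\Sigma_\eps''$ uniformly.

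Near each vertex translate $G_0$ to $G_t$. Along each bond interpolate by stretching the axial coordinate, keeping the displacement from the axis fixed. This extends to a smooth family of diffeomorphisms of $\cO$, independent of $\eps$, which carries the wire about $G_0$ to the wire about $G_t$.

Regard fields as one-forms and their curls as two-forms, and pull back. The spaces $V$ and $N$ and the operator $\curl$ become independent of $t$. The two $L^2$ inner products are given by positive matrix-valued functions $M_1(t)$ and $M_2(t)$, which are smooth in $t$ and independent of $\eps$.

Let $Y:\curl V\to N^\perp$ be the inverse of $\curl$ at $t=0$. Let $\hat M_1$ be the inverse of the compression of $M_1^{-1}$ to $N^\perp$; it represents the squared distance from $N$. Let $\hat M_2$ be the compression of $M_2$ to $\curl V$. The numbers $\omega_j^{-2}$ are then the eigenvalues of
\[
T(t)=\hat M_2^{-1/2}\,Y^*\hat M_1Y\,\hat M_2^{-1/2}.
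\]
By Theorem \ref{thm:spec} the singular values of $Y$ are $O(j^{-1/3})$, so $Y$ is bounded in the Schatten class of order four. Hence $T$, $T'$ and $T''$ are bounded in Hilbert--Schmidt norm, uniformly in $\eps$.

We have $\Sigma_\eps=\Tr\psi(T)$, where $\psi(x)=g_{-1/2}(x^{-1/2})$ is smooth on $[0,\infty)$ and vanishes to infinite order at zero. In an eigenbasis of $T$, with eigenvalues $x_i$,
\[
\Sigma_\eps''=\Tr\big(\psi'(T)T''\big)+\sum_{i,j}\frac{\psi'(x_i)-\psi'(x_j)}{x_i-x_j}\,|T'_{ij}|^2,
\]
the quotient being $\psi''(x_i)$ when $x_i=x_j$. Thus $|\Sigma_\eps''|\le C(\|T\|_\HS\|T''\|_\HS+\|T'\|_\HS^2)\le C$.
\end{proof}

\section{Resonances of a wire network in free space}\label{sec:res}

\subsection{The secular equation.}

Now $\cO=\R^3$ and the bonds may again be curved. Let $\cH$ be the space of distributions in $H^{-1}(\R^3)$ supported in $K$, with the Coulomb energy as squared norm. Write $\mathcal G_k(x)=\ue^{\ui k|x|}/4\pi|x|$. The map $\rho\mapsto(\mathcal G_0*\rho)|_K$ identifies $\cH$ isometrically with $(H^1(K),\|\cdot\|_*)$, and the pairing of a distribution with a function becomes the inner product $(\cdot,\cdot)_*$. The gradient $D:\cH\to\cH^3$ with domain $H^2(K)$ is closed and densely defined. Its adjoint is $D^*J=-\dv J$, defined on the currents $J\in\cH^3$ with $\dv J\in\cH$.

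A number $k\ne0$ is a \emph{resonance} if $\curl\curl u=k^2u$ has a nonzero outgoing solution outside $K$, of locally finite energy, with vanishing tangential component on $\partial K$. Extend $u$ by zero and put $J=k^{-2}\curl\curl u-u$, a current in the domain of $D^*$. To be outgoing means that $u$ is the field radiated by this current,
\[
u=k^2\,\mathcal G_k*J+\nabla\mathcal G_k*\dv J.
\]
Conversely, a nonzero current whose field vanishes on $K$ produces such a solution.

Define $Q=Q_k$ on $\cH$ by $Q\rho=((\mathcal G_k-\mathcal G_0)*\rho)|_K$. The field of $J$ vanishes on $K$ exactly when $D(1+Q)D^*J=k^2(1+Q)J$. Since $D=D^{**}$, this is equivalent to
\begin{equation}\label{eq:weak}
\big((1+Q)D^*J,D^*J'\big)_*=k^2\big((1+Q)J,J'\big)_*
\end{equation}
for all $J'$ in the domain of $D^*$.

The operator $Q_k$ is entire in $k$, and it is small. On bounded sets $\mathcal G_k-\mathcal G_0$ and its gradient are bounded and its second derivatives are $O(1/|x|)$. Since $\chi=1$ near $K$, \eqref{eq:cutoff} gives, locally uniformly in $k$,
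\begin{equation}\label{eq:HS}
\begin{aligned}
\|Q_k\|_\HS&\le\big\|\nabla_x\nabla_y\big[\chi(x)\chi(y)(\mathcal G_k-\mathcal G_0)(x-y)\big]\big\|_{L^2(\R^6)}\\
&\le C\big(\|\nabla\chi\|^2+\|\chi\|\big)=O(\kappa).
\end{aligned}
\end{equation}

Let $\Pi_0$ and $\Pi_1$ be the orthogonal projections onto $\ker D^*$ and $(\ker D)^\perp$. On $(\ker D)^\perp$ put $T=(D^*D)^{-1}$ and $S=DT$. Then $D^*S=1$, $\Pi_0S=0$ and $S^*S=T$. The eigenvalues of $T$ are $1/\nu_j(\eps)$, so $S$ is uniformly bounded. Every current in the domain of $D^*$ is uniquely $J=J_0+S\rho$, with $J_0\in\ker D^*$ and $\rho=D^*J$. Decomposing $J'$ in the same way turns \eqref{eq:weak} into $\mathcal A(k)(J_0,\rho)^T=0$, where
\begin{equation}\label{eq:A}
\mathcal A(k)=\begin{pmatrix}1&0\\0&1-k^2T\end{pmatrix}
+\begin{pmatrix}\Pi_0Q&\Pi_0QS\\-k^2S^*Q&\Pi_1Q-k^2S^*QS\end{pmatrix}.
\end{equation}
The secular equation of the wire network is therefore
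\begin{equation}
\mathcal F_\eps(k)={\det}_2\,\mathcal A(k)=0,
\end{equation}
with $\det_2$ the regularized determinant of a Hilbert--Schmidt perturbation of the identity \cite{Si}.

\subsection{Positions and widths of the resonances.}

\begin{proof}[Proof of Theorem \ref{thm:res}.]
By Lemma \ref{lem:qs}, $1/\nu_j\to1/k_j^2$ and $1/\nu_j\le Cj^{-2/3}$, which is square summable. So $\|T\|_\HS$ is bounded and $\det_2(1-k^2T)$ tends to the product in \eqref{eq:det}. The second matrix in \eqref{eq:A} is $O(\kappa)$ in Hilbert--Schmidt norm, and $\det_2$ is Lipschitz on bounded sets for this norm \cite[Theorem 9.2]{Si}. This proves \eqref{eq:det}. The convergence of the zeros follows from Hurwitz's theorem.

Now let $\lambda=k_j^2$ be simple and $f$ real. By Lemma \ref{lem:qs} we can choose real normalized eigenvectors $\phi_\eps$ of $D^*D$ with $\sqrt\kappa\,\phi_\eps\to f$. For real $F\in\cC$, the eigenvalue equation and the polarized form of \eqref{eq:limit} give
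\[
\|D(\phi_\eps-\kappa^{-1/2}F)\|_*^2\to\lambda-2\lambda(f,F)_G+\|F'\|_G^2=\|f'-F'\|_G^2.
\]
For a smooth vector field $\Psi$ we have $\|\Psi\|_*=O(\sqrt\kappa)$ and $\kappa^{-1}(\nabla F,\Psi)_*\to(\nabla F,\Psi)_G$. Letting $F$ approach $f$ in $H^1(G)$ we obtain
\begin{equation}\label{eq:current}
\kappa^{-1/2}(D\phi_\eps,\Psi)_*\to(f'\gamma',\Psi)_G.
\end{equation}

Let $k$ be the resonance tending to $k_j$ and let $(J_0,\rho)$ be a unit null vector of $\mathcal A(k)$. By \eqref{eq:HS} and \eqref{eq:A}, both $J_0$ and $(1-k^2T)\rho$ are $O(\kappa)$. After a choice of phase, $\rho=\phi_\eps+o(1)$ and $J=\lambda^{-1}D\phi_\eps+o(1)$ in norm. Hence $\|J\|_*^2\to1/\lambda$. By \eqref{eq:current} the Fourier transform of $J$ satisfies
\[
\kappa^{-1/2}\tilde J(k_jn)\to\lambda^{-1}\hat J(n)
\]
boundedly for $n\in S^2$.

Take $J'=J$ in \eqref{eq:weak}. By \eqref{eq:HS} and Cauchy's estimate, $Q_k-Q_{k_j}=o(\kappa)$, so
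\[
k^2\|J\|_*^2=\|\rho\|_*^2+(Q_{k_j}\rho,\rho)_*-\lambda(Q_{k_j}J,J)_*+o(\kappa).
\]
The kernel of $Q_{k_j}$ is even, with imaginary part
\[
\frac{\sin k_j|x|}{4\pi|x|}=\frac{k_j}{16\pi^2}\int_{S^2}\ue^{\ui k_jn\cdot x}\,\ud n.
\]
Also $|\tilde\rho(k_jn)|=k_j|n\cdot\tilde J(k_jn)|$. Taking imaginary parts therefore gives
\[
\im(k^2)\,\|J\|_*^2=-\frac{k_j^3}{16\pi^2}\int_{S^2}|n\times\tilde J(k_jn)|^2\,\ud n+o(\kappa).
\]
Thus $\im k=-\frac{\kappa}{32\pi^2}\big(\int_{S^2}|n\times\hat J|^2\,\ud n+o(1)\big)$, which is \eqref{eq:width}.
\end{proof}

\subsection{Comparison with results for a straight antenna.}

For one straight bond of length $L$ we have $k_1=\pi/L$ and $f=\sqrt{2/L}\cos k_1x$. If $\theta$ is the angle between $n$ and the wire, then $|n\times\hat J|^2=8\cos^2(\frac\pi2\cos\theta)/L\sin^2\theta$. Equation \eqref{eq:width} becomes
\[
\im k\sim-\frac{\operatorname{Cin}(2\pi)}{2L\log(1/\eps)},\qquad\operatorname{Cin}(x)=\int_0^x\frac{1-\cos y}{y}\,\ud y.
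\]
The logarithmic decrement is $\operatorname{Cin}(2\pi)/\log(1/\eps)\approx2.44/\log(1/\eps)$. This agrees to leading order with Abraham's value for a slender spheroid \cite{Ab}.

\section{The wire piston}\label{sec:piston}

The free end of a wire is a Neumann node of the limiting graph. For a star of $B$ wires of length $L$, the graph term in \eqref{eq:energy} is therefore $\pi(B-3)/48L$, the energy found in \cite{FKW}. After the constant tension of the wires is removed, the force on the arms is repulsive for $B>3$.

No subtraction is needed in the following example. Take a straight wire of length $\Lambda$ with a perpendicular arm of length $H$ attached at distance $L$ from one end, and let the arm slide along the wire. The total length and the junction shapes are then constant. The graph is a star with bonds $L$, $\Lambda-L$ and $H$. On the imaginary axis its secular function \cite{HK}, with poles cleared, is
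\[
\hat f(t)=\sinh t\Lambda\,\cosh tH+\cosh tL\,\cosh t(\Lambda-L)\,\sinh tH,
\]
and $\partial E_c(G)/\partial L=\frac1{2\pi}\int_0^\infty\partial_L\log\hat f\,\ud t$. By Theorem \ref{thm:force} the electromagnetic force $F_c=-\partial E_c(\eps)/\partial L$ on the arm satisfies
\begin{equation}
\lim_{\eps\to0}F_c=\frac1\pi\int_0^\infty\frac{t\sinh t(\Lambda-2L)}{2\sinh t\Lambda\,\coth tH+\cosh t\Lambda+\cosh t(\Lambda-2L)}\,\ud t.
\end{equation}
The limit is independent of the cavity and of the shape of the contact. It is positive for $L<\Lambda/2$ and negative for $L>\Lambda/2$. The arm is thus repelled from the nearer end and pushed towards the middle, in contrast with the piston of \cite{HK}, which is attracted to the nearer end. If we then let $\Lambda$ and $H$ tend to infinity, the force becomes
\[
-\frac{\operatorname{Li}_2(-1/3)}{4\pi L^2}\approx\frac{0.0246}{L^2}
\]
in units with $\hbar=c=1$.

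\section{Conclusions}

We have shown that a quantum graph with Neumann matching conditions is the limit of the electromagnetic field around a network of thin perfect conductors. Its eigenvalues appear as additional frequencies of a cavity and as narrow resonances in free space. Its vacuum energy is the finite term contributed by the wires in \eqref{eq:energy}, and the Casimir forces computed on the graph are limits of forces in three dimensions. For a scalar field inside the network the graph energy appears under Neumann boundary conditions and is absent under Dirichlet conditions.

Some questions remain. We give no rate for the error in \eqref{eq:zeta}; in view of \eqref{eq:width} we expect it to be only logarithmic. For curved bonds the local term is no longer proportional to the length, and we have not determined its expansion. Nor have we considered junctions with additional structure, which would be needed to produce other matching conditions.

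\end{document}
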